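\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ve{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Qbar}{\bar{\mathbb Q}}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Small lifts of Markoff triples]{Small Lifts of Markoff Triples and Strong Approximation for Thin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\large\bf Abstract} {\small We prove an effective form of strong approximation for the Markoff equation. For almost all primes $p$, every nonzero solution mod $p$ is the reduction of a Markoff triple with at most $p^{19/6+\ve}$ digits, and almost every solution is the reduction of one with at most $p^{11/6+\ve}$ digits. With the exponent $13/3$ the set of exceptional primes is much smaller, and the Markoff group may be replaced by any non-elementary subgroup that contains a parabolic element. For these primes the orbits of such a subgroup are one large orbit and the reductions of its finitely many finite $\Qbar$ orbits.}

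Suppose that a group of polynomial automorphisms of an affine variety $V$ over $\Z$ has an integral orbit which covers the points of $V$ mod $p$. One may then ask how far along the orbit one must go to find a given residue class, and how much smaller the group can be made without losing the covering property. For linear actions there are good answers to both questions. Zariski density is enough for the covering \cite{MVW84}, and a spectral gap bounds the least lift of a class (see \cite{Sar15} for $SL_2(\Z)$).

We take up the two questions for the Markoff surface, which after multiplying the coordinates by $3$ is
\begin{equation}\label{X}
X:\quad x^2+y^2+z^2=xyz .
\end{equation}
Let $\Gamma$ be the group generated by the permutations of the coordinates and the Vieta involution $(x,y,z)\mapsto(x,y,xy-z)$. It is isomorphic to $PGL_2(\Z)$, and the set $\M$ of positive integral points of $X$ is the orbit of $(3,3,3)$. For a prime $p>3$ put $X^*(p)=X(\Fp)\setminus\{0\}$, a set of $p^2+O(p)$ points. Bourgain, Gamburd and Sarnak \cite{BGS15}, \cite{BGS16} proved that one $\Gamma$ orbit contains all but $p^\ve$ of these points, and that $\Gamma$ is transitive for all but $O_\ve(Y^\ve)$ primes $p\le Y$. Chen \cite{Che24} showed that the size of each orbit is divisible by $p$ (see also \cite{Mar25}), which gives transitivity for all large $p$. This was made explicit in \cite{EFLMT23}, and a recent preprint of Jabara \cite{Jab26} covers every $p\ge5$. Thus each $Q\in X^*(p)$ lifts to $\M$.

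For $P\in\M$ let $h(P)$ be the logarithm of its largest coordinate, and put
$$
\ell(Q)=\min\{h(P):\ P\in\M,\ P\equiv Q \bmod p\}.
$$
Up to a constant factor this is the number of digits in the least lift of $Q$. Transitivity by itself gives only $\ell(Q)\le\exp(O(p^2))$. In the other direction, the number of $P\in\M$ with $h(P)\le L$ is of order $L^2$ \cite{Zag82}, so that $\ell(Q)\ge p^{1-\ve}$ for almost all $Q$. This was pointed out in \cite{FLLT21}, where the size of lifts bears on the security of a hash function. The best one can hope for is therefore the following.

\noindent
{\bf Conjecture 1.} {\sl For $\ve>0$ we have $\ell(Q)\le p^{1+\ve}$ for all but $o(p^2)$ points $Q\in X^*(p)$.}

The closest earlier work is that of Bellah, Chen, Fuchs and Ye \cite{BCFY23}. They obtain $\ell(Q)\ll p^4$ under two hypotheses: a rotation of maximal order mod $p$ occurs within five steps of $(3,3,3)$, and some rotation has order greater than $p^{1/2}$ at $Q$. They also show that a polynomial bound for all $Q$ would follow if the graphs of the action of $\Gamma$ on $X^*(p)$ were expanders, which is an open conjecture. We do not prove Conjecture 1, but we obtain polynomial bounds without these hypotheses.

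We identify $\Gamma$ with $PGL_2(\Z)$ as in \eqref{fricke} below, and write $\|\gamma\|$ for the operator norm of $\gamma$ on row vectors with the $\ell^1$ norm. An element of $\Gamma$ is \emph{parabolic} if it is represented by a unipotent matrix other than $1$. A subgroup is \emph{non-elementary} if it is not virtually cyclic. Our first two results are effective forms of Theorems 1 and 2 of \cite{BGS15} on the large orbit and the exceptional primes, and they apply to subgroups of infinite index.

\begin{theorem}\label{T1}
Let $\Delta$ be a non-elementary subgroup of $\Gamma$ containing a parabolic element, and let $\ve>0$. For every large prime $p$ there is a set $B(p)\subset X(\Fp)$ with $|B(p)|\le p^\ve$ such that, for any $P,Q\in X(\Fp)\setminus B(p)$,
$$
Q=\gamma P\quad\text{for some }\gamma\in\Delta\text{ with }\|\gamma\|\le p^{13/3+\ve}.
$$
\end{theorem}

\begin{theorem}\label{T2}
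For $\Delta$ as above, the union $\mathcal F$ of the finite $\Delta$ orbits in $X(\Qbar)$ is finite. For all but $O_{\Delta,\ve}(Y^\ve)$ primes $p\le Y$, Theorem \ref{T1} holds with $B(p)$ equal to the set of points of $X(\Fp)$ which are reductions of points of $\mathcal F$. In particular, for all but $O_\ve(Y^\ve)$ primes $p\le Y$,
$$
\ell(Q)\le p^{13/3+\ve}\quad\text{for every }Q\in X^*(p).
$$
\end{theorem}

\begin{remark}
An example is the group generated by $\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ with $a\ge3$, which has infinite index. It fixes the points with $x=y=2\cos(2\pi/a)$. So $\mathcal F$ can be larger than $\{0\}$, and Chen's divisibility theorem does not extend to these groups.
\end{remark}

If we allow more exceptional primes, the exponent drops considerably.

\begin{theorem}\label{T3}
For $\ve>0$ there is $\kappa>0$ such that, for all but $O_\ve(Y^{1-\kappa})$ primes $p\le Y$,
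\begin{enumerate}
\item[(a)] $\ell(Q)\le p^{19/6+\ve}$ for every $Q\in X^*(p)$;
\item[(b)] $\ell(Q)\le p^{11/6+\ve}$ for all but $p^{2-\kappa}$ points $Q\in X^*(p)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For comparison, suppose that Selberg's bound $\lambda_1\ge 3/16$ held for the stabilizers in $PSL_2(\Z)$ of the points of $X^*(p)$. This is stronger than the expander conjecture, and the usual lattice point count would then give the exponents $4$ in (a) and $2$ in (b).
\end{remark}

The proofs of Theorems \ref{T1} and \ref{T2} follow the three stages of \cite{BGS15}, \cite{BGS16}. Rotations of large order are handled by Weil's theorem, those of intermediate order by a theorem of Corvaja and Zannier, and those of small order by lifting to characteristic zero. We have to control the length of each step. For a general $\Delta$ we must also work with two conic fibrations of arbitrary intersection number, and with rotations which need not be transitive on any smooth fibre. Theorem \ref{T3}(b) requires something more, since a bounded number of powers of rotations produces too few triples of a given height to pass below the exponent $2$. There we put arbitrary elements of $\Gamma$ of norm about $p^{1/12}$ at both ends of the word. We control one end by averaging over $p$ and the other by a second moment over $Q$.

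We begin with the geometry. For each primitive $v\in\Z^2$ there is a trace polynomial $\theta_v=\theta_{-v}\in\Z[x,y,z]$ (see \cite{Bow98}, \cite{Gol03}). These are determined by $(\theta_{(1,0)},\theta_{(0,1)},\theta_{(1,1)})=(x,y,z)$ and the first of the relations
\begin{equation}\label{fricke}
\theta_{u+v}+\theta_{u-v}=\theta_u\theta_v\quad(\det(u,v)=\pm1),
\qquad\qquad \theta_v\circ\gamma=\theta_{v\gamma}.
\end{equation}
The second relation gives the isomorphism of $\Gamma$ with $PGL_2(\Z)$. On $\M$ all the $\theta_v$ are positive, so by induction $\theta_{(i,j)}\le x^{|i|}y^{|j|}$ there. Hence
\begin{equation}\label{height}
h(\gamma P)\le 2\|\gamma\|\,h(P)\qquad(P\in\M).
\end{equation}
The norm is submultiplicative and $\|\gamma^{-1}\|\le2\|\gamma\|$. Each primitive $v$ is the first row of some $\gamma$ with $\|\gamma\|\ll|v|$.

The rotation $\rho(x,y,z)=(x,z,xz-y)$ has matrix $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, so $\|\rho^n\|=|n|+1$. It preserves each fibre $C_c=X\cap\{x=c\}$. We work over an algebraically closed field of characteristic other than $2$. Write $c=\lambda+\lambda^{-1}$ and let $\ord c$ be the multiplicative order of $\lambda$. On $C_c$ the functions $s=z-\lambda^{-1}y$ and $\bar s=z-\lambda y$ satisfy
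\begin{equation}\label{s}
s\bar s=-c^2,\qquad s\circ\rho=\lambda s .
\end{equation}
For $c=0,\pm2$ the fibre is a pair of lines. Otherwise $s$ identifies it with $\mathbb G_m$, and we call it and its $\Gamma$ translates $\{\theta_u=c\}$ \emph{conics}. If $c\in\Fp$, dividing $s$ by its value at a rational point identifies the conic with a torus over $\Fp$, whose points form a cyclic group of order $p-1$ or $p+1$. An \emph{arc} is a geometric progression with distinct terms in this group. We call $c$ \emph{primitive} if $\lambda$ generates $\Fp^*$. In that case $C_c(\Fp)$ is a single $\rho$ orbit of length $p-1$.

\begin{lemma}\label{finite}
Let $u,v$ be primitive vectors with $d=|\det(u,v)|\ge1$. On each component of each fibre of $\theta_u$, the function $\theta_v$ has a pole of order exactly $d$ at each point at infinity. In particular the fibres of $(\theta_u,\theta_v):X\to\mathbb A^2$ have at most $2d$ points. Moreover the coordinate ring $\Z[X]$ is a finite module over $\Z[\theta_u,\theta_v]$.
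\end{lemma}

\begin{proof}
After applying an element of $\Gamma$ we may assume that $u=(1,0)$ and $v=(r,d)$ with $0\le r<d$. Induction along the Farey subdivision of the cone spanned by $(0,1)$ and $(1,1)$, using \eqref{fricke}, gives
$$
\theta_v=y^{d-r}z^r+(\text{terms of lower degree in }y,z).
$$
At infinity on $C_c$ we have $z/y=\lambda^{\pm1}$, so $y$ and $z$ both have simple poles there. This proves the first claim. Next, $y$ and $z$ are nilpotent modulo the leading forms $y^2-xyz+z^2$ and $y^{d-r}z^r$. By induction on the degree, the monomials in $y,z$ of bounded degree therefore generate $\Z[X]$ over $\Z[x,\theta_v]$.
\end{proof}

Thus $\theta_v$ is a polynomial of degree $d$ on each line in a fibre of $\theta_u$, and on each conic fibre it is a Laurent polynomial with extreme exponents $\pm d$. From now on the characteristic is zero or greater than $2d$. Then $\theta_v$ has at most $2d$ critical values in all on the components of any one fibre.

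\begin{lemma}\label{crit}
If $b$ is a critical value of $\theta_v$ on the conic $\{\theta_u=c\}$, then $c$ is a critical value of $\theta_u$ on a component of $\{\theta_v=b\}$. For a given $b$ this happens for at most $2d$ values of $c$.
\end{lemma}

\begin{proof}
The equations $2y=xz$, $2z=xy$ and \eqref{X} force $x=y=z=0$. So $X\setminus\{0\}$ is smooth and $dx$ vanishes nowhere on it. By \eqref{fricke} the same holds for every $d\theta_w$. At the critical point in question, $d\theta_u$ and $d\theta_v$ are therefore nonzero and proportional, and this condition is symmetric in $u$ and $v$.
\end{proof}

All our uses of Weil's theorem go through the next lemma. Put $\varpi=\varphi(p-1)/(p-1)$, so that $\varpi\gg_\ve p^{-\ve}$. Deducing irreducibility from disjoint branch loci is a standard device, and it is used for the coordinate functions in \cite[Lemma 3.1]{Jab26}.

\begin{lemma}\label{weil}
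Let $k=1$ or $2$. For $i\le k$ let $I_i$ be an arc on a conic over $\Fp$, and let $f_i$ be the restriction to that conic of a trace polynomial, with poles of order $d_i$, where $1\le d_i<p/2$. Assume that $\{\pm2\}$ and the sets of critical values of the $f_i$ are pairwise disjoint. Then the number of solutions of
\begin{equation}\label{Z}
f_i(P_i)=\mu+\mu^{-1}\qquad(1\le i\le k)
\end{equation}
with $P_i\in I_i$ and $\mu$ a generator of $\Fp^*$ is
$$
\varpi\,p^{1-k}\prod_{i\le k}|I_i|+O_\ve\Big(p^{1/2+\ve}\prod_{i\le k}d_i\Big).
$$
\end{lemma}

\begin{proof}
Let $Z$ be the curve \eqref{Z}, viewed as a cover of the line with coordinate $t=\mu+\mu^{-1}$. Over any finite value of $t$ at most one of the $k+1$ maps ramifies. So $Z$ is smooth, and by Riemann--Hurwitz its Euler characteristic is $O(\prod d_i)$.

Let $q=p^2-1$ and let $s_i$ be the coordinate \eqref{s} on the $i$th conic. The fields $\bar{\mathbb F}_p(s_i^{1/q})$ and $\bar{\mathbb F}_p(\mu^{1/q})$ are tamely ramified extensions of $\bar{\mathbb F}_p(t)$, and their finite branch loci are pairwise disjoint. The Galois closure of one of them meets the compositum of the other Galois closures in a tame extension ramified only at $\infty$, and such an extension is trivial. Hence the tensor product $L$ of the $k+1$ fields over $\bar{\mathbb F}_p(t)$ is a field. It follows that $Z$ is geometrically irreducible and that $L$ has degree $q^{k+1}$ over $\bar{\mathbb F}_p(Z)$.

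Let $\chi_0$ be a character of $\Fp^*$ and $\chi_i$ a character of the group of points of the $i$th conic. The function $\chi_0(\mu)\prod\chi_i(P_i)$ is the trace function of a tame lisse sheaf of rank one on $Z$. This sheaf becomes trivial over $L$, and by the degree count above it is geometrically nontrivial unless all the characters are trivial. Weil's theorem (see \cite[Sommes trig.]{Del77}) shows that its sum over $Z(\Fp)$ is $O(p^{1/2}\prod d_i)$, with an additional term $p$ when all the characters are trivial.

Finally expand the indicator functions of the $I_i$ and of the set of generators in characters. The constant terms are $|I_i|/(p\pm1)$ and $\varpi$. The sums of the absolute values of the coefficients are $O(\log p)$ and $O_\ve(p^\ve)$ respectively.
\end{proof}

Now fix $\Delta$ as in Theorem \ref{T1}, and let implied constants depend on it. Conjugation in $\Gamma$ changes norms by a bounded factor, so we may assume that $\sigma=\rho^a\in\Delta$ for some $a\ge1$. The stabilizer of $\pm(1,0)$ in $\Gamma$ is infinite dihedral, so some $\delta\in\Delta$ lies outside it. Put
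$$
\theta=x\circ\delta ,
$$
and let $d$ be the integer attached to the pair $x,\theta$ in Lemma \ref{finite}.

Let $\Sigma$ consist of $0,\pm2$ and the critical values of $x$ on the six lines which make up the fibres $\theta=0,\pm2$. This set has bounded size, and for large $p$ the set $\Sigma$ in $\bar{\mathbb F}_p$ is the reduction of the set $\Sigma$ in $\Qbar$. By Lemma \ref{crit}, if $c\notin\Sigma$ then none of $0,\pm2$ is a critical value of $\theta$ on $C_c$. We call $c$ and $c'$ \emph{compatible} if both lie outside $\Sigma$ and the restrictions of $\theta$ to $C_c$ and $C_{c'}$ have no critical value in common. By Lemma \ref{crit} again, a given $c\notin\Sigma$ is compatible with all but $O(1)$ values of $c'$.

\begin{lemma}\label{end}
Let $\eta>0$ and let $p$ be large. Let $c,c'\in\Fp$ be compatible, and let $I\subset C_c$, $I'\subset C_{c'}$ be arcs with $|I||I'|\ge p^{3/2+\eta}$. Then there are at least $p^{1/2}$ pairs $(P,P')\in I\times I'$ such that $\theta(P)=\theta(P')$ is primitive and $\delta P=\sigma^j\delta P'$ for some $0\le j<p$.
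\end{lemma}

\begin{proof}
Take $Z$ and $L$ as in the previous proof, with $k=2$ and with $f_1,f_2$ the restrictions of $\theta$. On $Z$ define
$$
S=z(\delta P)-\mu^{-1}y(\delta P),\qquad \bar S=z(\delta P)-\mu\,y(\delta P),
$$
define $S',\bar S'$ in the same way from $P'$, and put $r=S/S'$. By \eqref{s} we have $S\bar S=S'\bar S'=-t^2$. Also by \eqref{s}, if $\mu$ generates $\Fp^*$ and $r$ is an $a$th power in $\Fp^*$, then $\delta P=\sigma^j\delta P'$ for some $0\le j<p$.

We claim that $r$ is not an $l$th power in $L$ for any prime $l$. By Lemma \ref{finite}, each line in the fibres $\theta=0$ and $\theta=2$ meets both $C_c$ and $C_{c'}$. So over $t=0$ there is a point of $Z$ at which $S=0$ and $\bar S'=0$. Since $P,P'\ne0$, neither $\bar S$ nor $S'$ vanishes there. As $L$ is unramified over $t=0$, the function $r$ has a zero of order exactly $2$ at a place of $L$. This settles the case of odd $l$.

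Suppose that $r=R^2$ with $R\in L$. Put $\nu=\mu^{1/q}$, and let $\iota$ be the involution of $L$ which inverts $\nu$ and fixes $s_1^{1/q}$ and $s_2^{1/q}$. It exchanges $S$ with $\bar S$ and $S'$ with $\bar S'$. Hence $r\,\iota(r)=1$, and $R\,\iota(R)$ is a constant. Each place with $\nu=1$ is fixed by $\iota$, so $r=R^2$ takes this same constant value at all such places. But there $S$ and $S'$ are equal to $\pm2\sqrt{-1}$, the sign being determined by the line of the fibre $\theta=2$ on which $P$ or $P'$ lies. All combinations of signs occur, so $r$ takes both values $1$ and $-1$. This contradiction proves the claim.

We detect $a$th powers by averaging $\psi(r)$ over the characters $\psi$ of $\Fp^*$ with $\psi^a=1$. The function $r$ has $O(1)$ zeros and poles. If $\psi\ne1$, the claim shows that the sheaf attached to $\psi(r)\chi_0\chi_1\chi_2$ stays nontrivial over $L$, so the corresponding sum is $O(p^{1/2})$. As in Lemma \ref{weil}, the number of solutions of \eqref{Z} with $P\in I$, $P'\in I'$, $\mu$ a generator and $r$ an $a$th power is then
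$$
\frac{\varpi\,|I||I'|}{p\,\gcd(a,p-1)}+O(p^{1/2+\eta/2}).
$$
Each pair $(P,P')$ is counted at most twice, and the lemma follows.
\end{proof}

For shorter orbits we use the following theorem of Corvaja and Zannier \cite[Theorem 2]{CZ13}. Let $U,V$ be rational functions on a smooth projective curve of genus $g$ over $\bar{\mathbb F}_p$, multiplicatively independent modulo constants and with nonzero differentials. Let $\mathcal S$ be the set of their zeros and poles, and put $\chi=|\mathcal S|+2g-2$. Then the number of points outside $\mathcal S$ at which $U=V=1$ is at most
\begin{equation}\label{CZ}
\max\Big\{3\,(2\chi\deg U\deg V)^{1/3},\ \frac{12\deg U\deg V}{p}\Big\}.
\end{equation}
In $\Fp$ or in $\Qbar$, put
$$
E(T)=\{c:\ c\in\Sigma\text{ or }\ord c<T\},\qquad
B_T=\{P\in X:\ x(P),\ \theta(P)\in E(T)\}.
$$
For $T\ge1$ we have $|E(T)|\ll T^2$, and so $|B_T|\ll T^4$ by Lemma \ref{finite}.

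\begin{lemma}\label{mid}
Let $0<\eta<1/10$ and let $p$ be large. For each $P\in X(\Fp)$ outside $B_{p^\eta}$ there is $\gamma\in\Delta$ with
$$
x(\gamma P)\notin E(p^{1/2+\eta}),\qquad \|\gamma\|\le p^{2/3+O(\eta)} .
$$
\end{lemma}

\begin{proof}
Let $c\in\Fp\setminus\Sigma$ have order $n$, and let $\mathcal O$ be a $\sigma$ orbit in $C_c(\Fp)$. It has at least $n/a$ points, and $(s/s_0)^n=1$ on it, where $s_0$ is the value of $s$ at one of them. Consider the curve $\mu+\mu^{-1}=\theta(s)$. As $\theta^2-4$ has $4d$ simple zeros on $C_c$, this curve is irreducible of genus $2d-1$. It has four points at infinity, at which the orders of $(s,\mu)$ are $(\pm1,\pm d)$. Hence $s$ and $\mu$ are multiplicatively independent modulo constants.

Apply \eqref{CZ} to $U=(s/s_0)^n$ and $V=\mu^{n'}$, for each of the $p^{o(1)}$ divisors $n'<T$ of $p^2-1$. The degrees are $2n$ and $2dn'$, and the differentials are nonzero because $p\nmid dnn'$. If $nT\le p^{3/2}$ we get
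\begin{equation}\label{few}
\#\{P'\in\mathcal O:\ \theta(P')\in E(T)\}\le (nT)^{1/3}p^{o(1)} .
\end{equation}

Put $\tau_j=(1/2+\eta)^j$ for $j\ge1$. Replacing $P$ by $\delta P$ if necessary, we may assume that $x(P)\notin E(p^\eta)$. Let $n=\ord x(P)$. If $n\ge p^{\tau_1}$ there is nothing to prove. Otherwise $p^{\tau_{j+1}}\le n<p^{\tau_j}$ for some $j=O_\eta(1)$, and we take $T=p^{\tau_j}$. Since $T\le n^{2/(1+2\eta)}$, the right side of \eqref{few} is less than $n/a$. It is also at most $T^{2/3}p^{o(1)}$. Going along the orbit of $P$ until we first leave the set counted in \eqref{few}, we find
$$
0\le i\le p^{2\tau_j/3+o(1)}\qquad\text{with}\qquad x(\delta\sigma^iP)\notin E(p^{\tau_j}).
$$
Repeat this with $\delta\sigma^iP$ in place of $P$. The index $j$ decreases each time, so the process stops after $O_\eta(1)$ steps. The exponents add up to at most $\frac23\sum_{j\ge1}\tau_j+o(1)=\frac23+O(\eta)$.
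\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\eta$ small in terms of $\ve$ and take $B(p)=B_{p^\eta}$, which has $O(p^{4\eta})$ points. Let $P,Q\notin B(p)$, and let $P_1,Q_1$ be their images under the elements given by Lemma \ref{mid}. The $\sigma$ orbits of $P_1$ and $Q_1$ begin with arcs $I$ and $J$ of length $\lfloor p^{1/2+\eta}/a\rfloor$.

A $\sigma$ orbit on a conic $C_c$ with $c$ primitive is an arc of length at least $(p-1)/a$. Apply Lemma \ref{end}, with $\eta/2$ for $\eta$, to $J$ and such an orbit, where $c$ is compatible with $x(Q_1)$. Each value of $\theta$ accounts for at most $4d^2$ pairs, so $\theta$ takes $\gg p^{1/2}$ primitive values on $J$. One of these is compatible with $x(P_1)$. Let it be $x(Q_2)$, where $Q_2=\delta\sigma^{j_0}Q_1$. A second application of Lemma \ref{end}, to $I$ and the $\sigma$ orbit of $Q_2$, gives
$$
\delta\sigma^{j_1}P_1=\sigma^{j_2}\delta\sigma^{j_3}\delta\sigma^{j_0}Q_1,
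\qquad 0\le j_0,j_1<p^{1/2+\eta},\quad 0\le j_2,j_3<p .
$$
Thus $Q=\gamma P$ with $\gamma\in\Delta$, and the exponent of $p$ in $\|\gamma\|$ is at most
$2(\frac23+\frac12+1)+O(\eta)=\frac{13}3+O(\eta)$.
\end{proof}

To get out of $B_{p^\eta}$ we pass to characteristic zero and count prime divisors, as in \cite{BGS16} and \cite{CKSZ14}. We need a theorem of Beukers and Smyth \cite{BS02}: an irreducible Laurent polynomial in two variables over $\mathbb C$, whose Newton polygon has area $A>0$, vanishes at no more than $22A$ pairs of roots of unity.

\begin{proof}[Proof of Theorem \ref{T2}]
We first work over $\Qbar$, and write $E(\infty)$ for the union of the sets $E(T)$. Put $N=44d+2d|\Sigma|+1$. Suppose that $x(P)$ lies in $E(\infty)$ but not in $E(aN)$. Then the points $\sigma^jP$ with $0\le j<N$ are distinct, and $\xi=s/s(P)$ is a root of unity at each of them. The Laurent polynomial $\theta(s(P)\xi)-\mu-\mu^{-1}$ in $\xi,\mu$ is irreducible, as in Lemma \ref{mid}, and its Newton polygon has area $2d$. So $\theta$ has finite order at no more than $44d$ of these points, and it lies in $\Sigma$ at no more than $2d|\Sigma|$ of them. Hence $x(\delta\sigma^jP)\notin E(\infty)$ for some $j<N$.

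If $P\notin B_{aN}$, then one of $P$ and $\delta P$ has first coordinate outside $E(aN)$. By what we have just shown, one of a fixed finite list of elements of $\Delta$ takes $P$ to a point with $x\notin E(\infty)$. Such a point has an infinite $\sigma$ orbit by \eqref{s}. Therefore $\mathcal F$ lies in the finite set $B_{aN}$. Each of the finitely many points of $B_{aN}\setminus\mathcal F$ can be moved out of $B_{aN}$ by an element of $\Delta$. So there is a finite set $\Omega\subset\Delta$ such that
\begin{equation}\label{escape}
\text{for each }P\in X(\Qbar)\setminus\mathcal F\text{ there is }\omega\in\Omega\text{ with }x(\omega P)\notin E(\infty).
\end{equation}

Let $T=Y^\eta$, and consider the nonzero algebraic numbers of the form
\begin{equation}\label{alpha}
x(\omega P)-c,\qquad P\in B_T,\quad\omega\in\Omega,\quad c\in E(T).
\end{equation}
There are $O(T^6)$ of them. The elements of $E(T)$ have degree $O(T)$ and bounded absolute Weil height. By the last assertion of Lemma \ref{finite}, the numbers \eqref{alpha} then have degree $O(T^3)$ and bounded height. So each of them has positive valuation at places above only $O(T^3)$ rational primes. We discard these $O(Y^{9\eta})$ primes, together with finitely many small ones.

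Let $p\le Y$ be a remaining prime, and let $O\subset\Qbar$ be the valuation ring of a place above $p$. Let $Q\in X(\Fp)$ lie in $B_{p^\eta}$. Then $x(Q)$ and $\theta(Q)$ are the reductions of some $c,b\in E(T)$ in $O$. The domain $O[X]$ is integral over the normal domain $O[x,\theta]$. By going down, the maximal ideal of $Q$ contains a prime lying over $(x-c,\theta-b)$. The quotient by this prime is a domain integral over $O$, hence equal to $O$. Thus $Q$ is the reduction of a point $P\in B_T$.

If $P\notin\mathcal F$, take $\omega$ as in \eqref{escape}. The numbers \eqref{alpha} for this $P$ and $\omega$ are all nonzero, so by the choice of $p$ they have nonzero reduction, and $x(\omega Q)\notin E(p^\eta)$. We have shown, for all but $O(Y^{9\eta})$ primes $p\le Y$, that
\begin{equation}\label{open}
\begin{aligned}
&\text{each $Q\in X(\Fp)$ is the reduction of a point of $\mathcal F$,}\\
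&\text{or else $\omega Q\notin B_{p^\eta}$ for some $\omega\in\Omega\cup\{1\}$.}
\end{aligned}
\end{equation}
Together with the proof of Theorem \ref{T1}, this gives the second assertion.

For $\Delta=\Gamma$ we have $\mathcal F=\{0\}$, as observed in \cite{BGS15}. Indeed, by \eqref{s} all coordinates of a point with finite orbit lie in $[-2,2]$. Then $xyz\le y^2+z^2$, so $x=0$, and in the same way $y=z=0$. The bound for $\ell(Q)$ follows from \eqref{height} with $P=(3,3,3)$.
\end{proof}

For Theorem \ref{T3} we need many small triples which stay distinct and have large order modulo most primes. The first step below rests on the near linearity of $\log\theta_v$ in $v$, which goes back to \cite{Zag82} and \cite{MR95}; see \cite{DLN26} for its use in bounding multiplicities. The count of primes is a variant of the one in \cite{Mat82}.

\begin{lemma}\label{supply}
Let $0<\alpha,\beta<1$ and $\ve>0$. For all but $O(Y^{3\alpha}+Y^{\alpha+\beta+\ve})$ primes $p\in[Y,2Y]$ there are $m\asymp p^{2\alpha}$ points $P_i\in\M$ with $h(P_i)\ll p^\alpha\log p$, such that the squares $x(P_i)^2$ are distinct mod $p$ and each $x(P_i)$ has order at least $p^\beta$ mod $p$.
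\end{lemma}

\begin{proof}
Put $D=Y^\alpha$. We first find $\asymp D^2$ distinct values of the $\theta_v$ at $(3,3,3)$. Let $\phi=(1+\sqrt5)/2$, let $k=\lceil K\log D\rceil$ with $K$ a large constant, and put $u=(k,1)$ and $u'=(k+1,1)$. The recurrence \eqref{fricke} gives
$$
\theta_{(k,1)}=\tfrac3{\sqrt5}\,(\phi^{2k-1}+\phi^{1-2k}).
$$
For Farey neighbours $v,v'$ in the cone spanned by $u$ and $u'$, induction shows that $\theta_v,\theta_{v'}\ge\theta_u$ and $\theta_{v-v'}\le\max(\theta_v,\theta_{v'})$. So $\theta_{v+v'}=\theta_v\theta_{v'}(1+O(\phi^{-2k}))$. For coprime $1\le i,j\le D$ it follows that
$$
\log\theta_{iu+ju'}=(i+j)\log\tfrac3{\sqrt5}+\big((2k-1)i+(2k+1)j\big)\log\phi+O(D\phi^{-2k}).
$$
The two integer coefficients determine $(i,j)$. The numbers $3/\sqrt5$ and $\phi$ are multiplicatively independent. By Baker's theorem \cite[Theorem 3.1]{Bak75}, a nonzero linear form in their logarithms, with integer coefficients bounded by $H\ge2$, is at least $H^{-C}$ in absolute value, for an absolute constant $C$. So for $K$ large the values $\theta_{iu+ju'}$ are distinct. Call them $x_1,\dots,x_M$, where $M\asymp D^2$. By \eqref{height} they are the first coordinates of points $P_i\in\M$ with $h(P_i)\ll D\log D$.

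For $i\ne j$ the integer $x_i^2-x_j^2$ has $O(D)$ prime factors in $[Y,2Y]$. So only $O(MD)=O(Y^{3\alpha})$ of these primes divide $M/4$ or more of the differences.

Next put $T=(2Y)^\beta$, and call $p$ bad if at least $M/4$ of the $x_i$ have order less than $T$ mod $p$. Write $x_i=\lambda_i+\lambda_i^{-1}$, where $\lambda_i>1$ is a unit of norm one in a real quadratic field. Any one field contains only $O(D\log D)$ of the $\lambda_i$, since they are distinct powers of its fundamental unit. Fix an integer $r>\beta/\alpha$ and consider the $M^{2r}$ differences
\begin{equation}\label{prod}
\lambda_{i_1}\cdots\lambda_{i_r}-\lambda_{j_1}\cdots\lambda_{j_r}.
\end{equation}
Units of norm one from distinct quadratic fields transform under distinct characters of the Galois group of the compositum. So if \eqref{prod} vanishes, each field which occurs in it occurs at least twice. The number of vanishing differences is therefore $O((MD\log D)^r)=M^{2r}Y^{-\alpha r+o(1)}$.

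Let $p$ be bad and fix a place of $\Qbar$ above it. The orders of the $x_i$ divide $p^2-1$, so $MY^{-o(1)}$ of the $\lambda_i$ reduce into a single cyclic group of order less than $T$. By Cauchy--Schwarz, at least $M^{2r}Y^{-\beta-o(1)}$ of the differences \eqref{prod} reduce to zero. By the choice of $r$, at least half of these are nonzero. On the other hand, a nonzero difference is an algebraic integer of degree at most $4^r$, with conjugates bounded by $\exp(O(D\log D))$. Its norm has $O(D)$ prime factors in $[Y,2Y]$. Hence there are at most $DY^{\beta+o(1)}$ bad primes.

For any other prime we delete fewer than $M/2$ of the $P_i$ and keep the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It is enough to treat $p\in[Y,2Y]$. We take $\Delta=\Gamma$, $\sigma=\rho$, and for $\delta$ the transposition of $x$ and $y$. Then $\theta=y$, $d=1$ and $\Sigma=\{0,\pm2\}$. The critical values of $y$ on $C_c$ are $\pm2c/\sqrt{c^2-4}$, so two values outside $\Sigma$ are compatible when their squares are different. Let $\eta$ be small in terms of $\ve$.

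(a) Apply Lemma \ref{supply} with $\alpha=\eta/4$ and $\beta=1-\eta/2$, and assume also that \eqref{open} holds. This excludes $O(Y^{1-\eta/5})$ primes. Let $Q\in X^*(p)$. By \eqref{open} and Lemma \ref{mid}, there is $\gamma$ with $\|\gamma\|\le p^{2/3+O(\eta)}$ and $x(\gamma Q)\notin E(p^{1/2+\eta})$. Choose $i$ so that $x(P_i)$ is compatible with $x(\gamma Q)$. Lemma \ref{end} applies to the arc of length $\lfloor p^{1/2+\eta}\rfloor$ which begins the $\rho$ orbit of $\gamma Q$, and to the whole $\rho$ orbit of $P_i$. It gives
$$
\delta\rho^{j_1}\gamma Q\equiv\rho^{j_2}\delta\rho^{j_3}P_i \pmod p,
\qquad 0\le j_1<p^{1/2+\eta},\quad 0\le j_2,j_3\le p .
$$
By \eqref{height}, $\ell(Q)\le p^{2/3+1/2+2+O(\eta)}=p^{19/6+O(\eta)}$.

(b) Apply Lemma \ref{supply} with $\alpha=1/12$ and $\beta=2/3+\eta$, which excludes $O(Y^{3/4+2\eta})$ primes. We obtain $m\asymp p^{1/6}$ points $P_i$. Put
$$
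D=p^{1/12},\qquad n=\lfloor p^{2/3+\eta}\rfloor,\qquad I_i=\{\rho^jP_i \bmod p:\ 0\le j<n\}.
$$
For primitive $c\in\Fp$ let $w_i(c)$ be the number of $P\in I_i$ with $y(P)=c$, and let $w_i(c)=0$ for all other $c$. Put $w=\sum_iw_i$ and $W=\sum_cw(c)$. Then $w\le2m$, and Lemma \ref{weil} with $k=1$ gives
\begin{equation}\label{W}
\sum_cw_i(c)=\tfrac12\varpi n+O(p^{1/2+o(1)}),\qquad W=mn\,p^{o(1)} .
\end{equation}
Using Lemma \ref{weil} with $k=2$ for the terms $w_iw_j$ with $i\ne j$, we also have
\begin{equation}\label{w2}
\sum_cw(c)^2\ll mn+m^2\Big(\frac{n^2}p+p^{1/2+o(1)}\Big).
\end{equation}
Let $\mathcal V$ be the set of primitive vectors in $[1,D]^2$, so that $|\mathcal V|\asymp D^2$, and define
$$
F(Q)=\sum_{v\in\mathcal V}w(\theta_v(Q))\qquad(Q\in X^*(p)).
$$

Suppose that $F(Q)>0$. Then for some $v\in\mathcal V$, some $i$ and some $j<n$, the values $\theta_v(Q)$ and $y(\rho^jP_i)$ are equal mod $p$ to the same primitive $c$. Take $\gamma$ with first row $v$ and $\|\gamma\|\ll D$. Both $\gamma Q$ and the reduction of $\delta\rho^jP_i$ lie on $C_c(\Fp)$, which is one $\rho$ orbit. Hence $Q\equiv\gamma^{-1}\rho^{j'}\delta\rho^jP_i$ with $0\le j'<p$, and by \eqref{height}
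$$
\ell(Q)\ll D\cdot p\cdot n\cdot p^{1/12}\log p\le p^{11/6+\eta}\log p .
$$
It remains to show that $F(Q)>0$ for almost all $Q$.

Each conic $\{\theta_v=c\}$ with $c$ primitive has $p-1$ points, so
\begin{equation}\label{first}
\sum_QF(Q)=(p-1)\,|\mathcal V|\,W .
\end{equation}
In $\sum_QF(Q)^2$ the terms with two equal vectors contribute $(p-1)|\mathcal V|\sum_cw(c)^2$. By \eqref{W} and \eqref{w2}, the ratio of this to $|\mathcal V|^2W^2$ is at most
$$
p^{o(1)}\Big(\frac p{D^2mn}+\frac1{D^2}+\frac{p^{3/2}}{D^2n^2}\Big)\le p^{-\eta+o(1)} .
$$
Now let $u\ne v$ in $\mathcal V$, so that $1\le|\det(u,v)|\le D^2$. We have
\begin{equation}\label{off}
\sum_Qw(\theta_u(Q))\,w(\theta_v(Q))=\sum_i\sum_cw(c)\sum_{\theta_u(Q)=c}w_i(\theta_v(Q)).
\end{equation}
Fix $i$. By Lemma \ref{crit}, for all but $O(D^2)$ primitive $c$, the critical values of $\theta_v$ on $\{\theta_u=c\}$ avoid $\pm2$ and the two critical values of $y$ on the conic containing $I_i$. For these $c$ we apply Lemma \ref{weil} to $I_i$ and the whole conic $\{\theta_u=c\}$. It shows that the innermost sum is $\frac12\varpi n+O(D^2p^{1/2+o(1)})$. For the other $c$ that sum is $O(D^2n)$ by Lemma \ref{finite}. In view of \eqref{W} and the bound $w\le2m$, the sum \eqref{off} is therefore
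$$
W^2+O\big(WmD^2p^{1/2+o(1)}+m^2D^4n\big)=W^2\big(1+O(p^{-\eta+o(1)})\big).
$$
Altogether
$$
\sum_QF(Q)^2\le|\mathcal V|^2W^2\big(1+p^{-\eta+o(1)}\big).
$$
By \eqref{first} and Cauchy--Schwarz, $F$ is positive on at least $(p-1)^2(1-p^{-\eta+o(1)})$ points. Since $|X^*(p)|=p^2+O(p)$, the theorem follows with $\kappa=\eta/5$.
\end{proof}

Three gaps remain. The first is between $11/6$ and the exponent $1$ of Conjecture 1. Each of our words contains a power of a rotation as large as $p$, and this alone uses all the height that the conjecture allows.

The second is the set of exceptional primes, which enters only through \eqref{open} and Lemma \ref{supply}. For these primes we have a much weaker bound. By \cite{Che24}, for every large $p$ each point of $X^*(p)$ can be moved out of $B(p)$ by at most $|B(p)|$ generators of $\Gamma$. So Theorem \ref{T1} and \eqref{height} give
$$
\ell(Q)\le\exp(p^\ve)\qquad\text{for all large $p$ and all }Q\in X^*(p),
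$$
but we have not been able to make this polynomial.

The third is the parabolic element in Theorems \ref{T1} and \ref{T2}. Every step of the argument moves along a conic, and it says nothing about non-elementary subgroups which contain no such element.

\end{document}
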